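\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof of the Kinematic Formula\\ for Heterogeneous Gaussian Related Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panigrahi, Taylor and Vadlamani extended the Gaussian Kinematic Formula (GKF) to
fields whose independent components induce proportional, but unequal, Riemannian
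metrics. Their formula expresses the mean Euler characteristic of the preimage
of a smooth convex set through the Lipschitz--Killing curvatures of the
parameter manifold and the Taylor coefficients of the Gaussian volume of
ellipsoidal tubes. We give a short direct proof. We take as Morse function the
distance from the rescaled field to the convex set. The mean exponential of its
Hessian is then a curvature factor times the integrand of the tube volume, with
the Riemannian metric substituted for the radius. Neither side of the formula
has to be expanded. The proof allows a boundary and needs only $C^2$ sample
paths and a $C^2$ convex set.
\end{abstract}

\section{Smooth random fields and integral geometry}
\label{sec:intro}

The mean Euler characteristic of a Gaussian excursion set splits into quantities
that depend only on the parameter space and quantities that depend only on the
target set. The latter are the coefficients of a tube formula. The purpose of
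this paper is to obtain this fact, for heterogeneous fields, from one short
computation. We first recall the formula and its known proofs.

\subsection{Kinematic formulae and excursion sets}

A compact Riemannian $n$-manifold $M$ carries Lipschitz--Killing curvatures
(LKCs) $\cL_0(M),\dots,\cL_n(M)$, which range from its Euler characteristic to
its volume. Classical kinematic formulae use them to describe the average
intersection of a fixed body with a moving one. They entered the theory of random
fields through the Euler characteristics of excursion sets, computed for
stationary Gaussian fields by \citet{Adler81}, for $\chi^2$, $F$ and $t$ fields
by \citet{Worsley94}, and for Gaussian fields on manifolds by \citet{TA03}.

\subsection{The GKF and its heterogeneous extension}

Let $y=(y_1,\dots,y_K)$ be independent, centered, unit variance Gaussian fields
on $M$. Suppose that $y_k$ induces the metric $\lambda_kg$, and put
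$D=\diag(\lambda_1,\dots,\lambda_K)$. For $\cK\subset\R^K$, the ellipsoidal
tubes and the Gaussian Minkowski functionals (GMFs) are defined by
\begin{equation}\label{eq:gmf}
T^D(\cK,s)=\cK+\{w: w^TD^{-1}w\le s^2\},\qquad
\gamma\big(T^D(\cK,s)\big)=\sum_{j\ge0}\frac{s^j}{j!}\,\cM_j^{\gamma,D}(\cK),
\end{equation}
where $s\ge0$ and $\gamma$ is the standard Gaussian measure on $\R^K$. For smooth
convex $\cK$, \citet[Theorem 2.5]{PTV} show that
\begin{equation}\label{eq:gkf}
\E\,\chi(M\cap y^{-1}\cK)=\sum_{j=0}^n(2\pi)^{-j/2}\,\cL_j(M)\,\cM_j^{\gamma,D}(\cK).
\end{equation}
For identically distributed components this is the GKF of \citet{Taylor06}.

Two methods of proof are known to us. \citet{Taylor06} and \citet{PTV} write
$\cK=F^{-1}[u,\infty)$ and count the critical points of $F\circ y$. They expand
the conditional moments of its Hessian in Hermite polynomials, with error terms.
They then reduce to fields on Euclidean space and obtain the Euler characteristic
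(EC) densities as surface integrals. Finally they expand the tube volume and
compare the two expansions. The second method, due to \citet{TA09} and
\citet[Chapter 15]{AT}, passes to the limit in the kinematic formula on spheres of
growing dimension. \citet{Fu} carries it out for the canonical process by means
of valuations. This method treats identically distributed components, and
\citet{PTV} ask whether it can be adapted to their setting.

\subsection{A direct proof}

We rescale the field to $x=D^{-1/2}y$ and discard $F$. Our Morse function $f$ is
the distance from $x$ to $D^{-1/2}\cK$, and we count its critical points
\emph{outside} the excursion set. The gradient of a distance function has length
one and lies in the kernel of its Hessian. As a result, $df$ is independent of
$\nabla^2f$, and the conditioning in the Kac--Rice formula has no effect. If
$Q(s)=1-\gamma(T^D(\cK,s))$ and $R$ is the curvature tensor, we find
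\begin{equation}\label{eq:key}
\E\big[\one_{\{f>0\}}\,e^{\nabla^2f}\big]=e^{-R}\,Q(g)
\end{equation}
in the algebra of double forms. For a closed manifold, the integral of the top
degree part of \eqref{eq:key} is \eqref{eq:gkf}.

The framework is borrowed. Morse theory combined with the Kac--Rice formula,
Gaussian double forms, and the regression of the Hessian on the field are the
method of \citet{TA03} and \citet{Taylor06}. Computing tube volumes along normal
rays is classical, and is done in the Gaussian setting by \citet{Taylor06}. Our
rescaling is equivalent to the weighted inner product of \citet{PTV}. Writing
determinants as exponentials is the formalism of Berezin integrals, as in
\citet{MQ}. Adding parameters to make a counting problem Gaussian, as we do in
Lemma~\ref{lem:count}, is a familiar device for $\chi^2$ fields. Our contribution
is the identity \eqref{eq:key} and the proof built on it, which we have not seen
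elsewhere. No result of \citet{PTV} and no earlier version of the GKF is used.

\subsection{Outline of the paper}

Section~\ref{sec:main} states the theorem and the standard facts that we quote.
Section~\ref{sec:tube} writes the tube volume as an integral, and
Section~\ref{sec:ec} finds the same integral in the mean Euler characteristic.
This completes the proof. Sections~\ref{sec:dens} and~\ref{sec:app} give a
surface integral for the GMFs and an example on the sphere.

\section{GKF for heterogeneous Gaussian fields}
\label{sec:main}

\subsection{Set up and assumptions}

\begin{enumerate}[label=\textbf{(\Alph*)},itemsep=1pt]
\item $M$ is a compact $C^3$ manifold of dimension $n\ge1$, with or without
boundary, and $g$ is a $C^2$ Riemannian metric on it.
\item $y_1,\dots,y_K$ are independent, centered, unit variance Gaussian fields on
$M$ with a.s.\ $C^2$ paths.
\item $\E[dy_k\otimes dy_k]=\lambda_kg$ with constants $\lambda_k>0$.
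\item $\cK\subset\R^K$ is a closed convex domain with $C^2$ boundary.
\end{enumerate}

\begin{remark}
These assumptions cover the setting of \citet{PTV}. There
$\cK=F^{-1}[u,\infty)$ is convex, with $F\in C^2$ and $\nabla F\neq0$ on
$F^{-1}\{u\}$, so \textup{(D)} holds. We do not need their other conditions on
$F$, their modulus of continuity condition on $y$, or their bounds on the shape
operator and critical radius of $\cK$.
\end{remark}

We recall the definition of the LKCs. The double forms on a Euclidean space $V$
are the elements of $\bigoplus_j\Lambda^jV^*\otimes\Lambda^jV^*$, with product
\[
(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta').
\]
This algebra is commutative. Elements of positive degree are nilpotent, so they
may be substituted into any power series. Let $[\,\cdot\,]_V$ denote the
coefficient of $\omega\otimes\omega$, where $\omega$ is a unit volume form. A
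bilinear form $B$ has degree one, and
\begin{equation}\label{eq:det}
[e^B]_V=\det B .
\end{equation}
We write $[\,\cdot\,]_M$ when $V=T_tM$. We write $[\,\cdot\,]_{\partial M}$ when
$V=T_t\partial M$ and the argument is first restricted to $V$; restriction is an
algebra homomorphism.

The curvature tensor $R$ of $M$ is a double form of degree two, with the sign
convention that $R=-g^2/2$ on the unit sphere. Let $N$ be the inward unit normal
of $\partial M$, let $S(X,Y)=g(\nabla_XY,N)$ be the second fundamental form, and
let $\xi$ be a standard normal variable. The LKCs are determined by requiring,
for every power series $h$, that
\begin{equation}\label{eq:lkc}
\begin{split}
\sum_{j=0}^n(2\pi)^{-j/2}\cL_j(M)\,h^{(j)}(0)
={}&(2\pi)^{-n/2}\int_M\big[e^{-R}h(g)\big]_M\\
&+(2\pi)^{-(n-1)/2}\int_{\partial M}
\big[e^{-R}h(g)\,\E(\one_{\{\xi>0\}}e^{\xi S})\big]_{\partial M}.
\end{split}
\end{equation}
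Integrals over $M$ and $\partial M$ are with respect to Riemannian volume. The
choice $h(s)=s^j/j!$ gives the usual definition \citep[equation (2.2)]{TA09}.
Indeed, $[g^j\alpha]_V/j!=\Tr\alpha$ when $\alpha$ has degree $\dim V-j$, and the
constants $C(1,i)$ in that definition equal $\E[\one_{\{\xi>0\}}\xi^i]$. The
Chern--Gauss--Bonnet theorem says that $\cL_0(M)=\chi(M)$; see also
Remark~\ref{rem:gb}.

\subsection{Standard tools}

\paragraph{Gauss equation.}
Let $w$ be a centered $C^2$ Gaussian field with $\E[dw\otimes dw]=g$. Then, at
each point,
\begin{equation}\label{eq:gauss}
\E[dw\otimes\nabla^2w]=0,\qquad \E[(\nabla^2w)^2]=-2R .
\end{equation}
These are the formula and the equation of Gauss for the isometric immersion
$t\mapsto w(t)\in L^2(\mathbb P)$; see \citet[Section 12.2]{AT}.

\paragraph{Morse's formula.}
Let $f$ be continuous on $M$ and $C^2$ near $\{f\ge0\}$. Suppose that the critical
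points of $f$ and of $f|_{\partial M}$ in $\{f\ge0\}$ are nondegenerate and
satisfy $f>0$, and that $Nf\ne0$ at those of $f|_{\partial M}$. Then
\begin{equation}\label{eq:morse}
\chi(M)-\chi\{f\le0\}
=\sum_{\substack{df=0\\ f>0}}\sgn\det\nabla^2f
+\sum_{\substack{d(f|_{\partial M})=0\\ f>0,\ Nf>0}}\sgn\det\nabla^2(f|_{\partial M}),
\end{equation}
because each point counted attaches one cell to the sublevel set. See
\citet[Section 3]{Milnor} and, for the boundary, \citet[Chapter 9]{AT}.

\paragraph{Kac--Rice formula.}
Let $(G,Y):T\to\R^m\times\R^l$ be a Gaussian field, not necessarily centered, on
an open set $T\subset\R^m$. Suppose that $G$ is a.s.\ $C^1$, that $Y$ is a.s.\
continuous, and that each $G(\tau)$ has a density $p_\tau$. Then a.s.\
$\det G'\ne0$ at every zero of $G$, and for Borel $\phi\ge0$,
\begin{equation}\label{eq:kr}
\E\sum_{G(\tau)=0}\phi(\tau,Y(\tau))
=\int_T\E\big[\phi(\tau,Y(\tau))\,|\det G'(\tau)|\;\big|\;G(\tau)=0\big]\,p_\tau(0)\,d\tau .
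\end{equation}
The first claim is the Bulinskaya-type lemma of \citet[Section 2]{AAL}. Given
it, \citet[Theorems 6.2 and 6.4]{AW} prove \eqref{eq:kr} over compact subsets of
$T$ for bounded continuous $\phi$. The two sides are then equal finite measures,
so the formula extends to Borel $\phi\ge0$. It also holds for signed $\phi$ when
the right side converges absolutely.

\subsection{Main result}

\begin{thm}\label{thm:main}
Under \textup{(A)--(D)}, the expansion \eqref{eq:gmf} converges for all $s\ge0$,
the variable $\chi(M\cap y^{-1}\cK)$ is integrable, and
\[
\E\,\chi(M\cap y^{-1}\cK)=\sum_{j=0}^n(2\pi)^{-j/2}\,\cL_j(M)\,\cM_j^{\gamma,D}(\cK),
\]
where the LKCs are computed with respect to $g$.
\end{thm}

\begin{proof}
The case $\cK=\emptyset$ is trivial, and the case $\cK=\R^K$ is
$\cL_0(M)=\chi(M)$. We exclude both from now on. By Lemma~\ref{lem:tube} below,
$Q(s)=1-\gamma(T^D(\cK,s))$ extends to an entire function. Thus
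$Q(0)=1-\cM_0^{\gamma,D}(\cK)$ and $Q^{(j)}(0)=-\cM_j^{\gamma,D}(\cK)$ for
$j\ge1$. Insert these values in Theorem~\ref{thm:ec} below, and cancel $\chi(M)$
against $\cL_0(M)$.
\end{proof}

\section{Gaussian volumes of ellipsoidal tubes}
\label{sec:tube}

Put $x=D^{-1/2}y$ and $A=D^{-1/2}\cK$. Every component of $x$ induces the metric
$g$, and $x(t)$ has the density
\[
p(z)=(2\pi)^{-K/2}(\det D)^{1/2}e^{-\langle Dz,z\rangle/2}.
\]
Let $\rho$ be the signed distance to $\partial A$, positive outside $A$. The
rescaling turns ellipsoids into balls, so
$D^{-1/2}T^D(\cK,s)=\{\rho\le s\}$ for $s\geq0$.

We use the following elementary properties of a convex $C^2$ domain. Each point
outside $A$ is uniquely of the form $a+r\nu(a)$, where $a\in\partial A$, $\nu(a)$
is the outward unit normal, and $r>0$ is the value of $\rho$. On this ray
$\nabla\rho=\nu(a)$. The function $\rho$ is convex, and it is $C^2$ with
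$|\nabla\rho|=1$ on an open set $U\supset\{\rho\ge0\}$. The smoothness follows
from the inverse function theorem applied to $(a,r)\mapsto a+r\nu(a)$; compare
\citet[Section 14.6]{GT}.

On $U$ write $\nu=\nabla\rho$ and $H=\nabla^2\rho$. Then $H\ge0$, and
differentiating $|\nu|^2=1$ gives $H\nu=0$. For $z\in U$ define, with $\nu$ and
$H$ evaluated at $z$,
\begin{equation}\label{eq:q}
q_z(s)=p(z+s\nu)\det(I+sH)
=p(z)\,e^{-s\langle Dz,\nu\rangle-s^2\langle D\nu,\nu\rangle/2}\det(I+sH).
\end{equation}

\begin{lemma}\label{lem:tube}
The function $Q(s)=\int_{A^c}q_z(s)\,dz$ is entire, may be differentiated under
the integral sign, and equals $1-\gamma(T^D(\cK,s))$ for $s\ge0$. Moreover,
\begin{equation}\label{eq:int}
\int_{A^c}e^{-|z|}\det(I+H(z))\,dz<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge0$, the map $z\mapsto z+s\nu(z)$ slides points along the normal rays. It
is a $C^1$ bijection of $A^c$ onto $\{\rho>s\}$ with Jacobian $\det(I+sH)>0$.
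Hence $Q(s)=\int_{\{\rho>s\}}p=1-\gamma(T^D(\cK,s))$. Since
$e^{-|z|}\le e\cdot e^{-|z+\nu|}$, the same change of variables with $s=1$ bounds
the integral in \eqref{eq:int} by $e\int_{\R^K}e^{-|w|}dw$. Finally, for $s$ in a
bounded subset of $\mathbb C$, \eqref{eq:q} gives
$|q_z(s)|\le Ce^{-|z|}\det(I+H(z))$. So the integral of these entire functions is
entire and may be differentiated under the integral sign.
\end{proof}

\section{Expected Euler characteristic}
\label{sec:ec}

Let $f=\rho\circ x$. Then $M\cap y^{-1}\cK=\{f\le0\}$, and $f$ is $C^2$ on the
open set $x^{-1}U\supset\{f\ge0\}$. The first lemma is the main step. Integrated
over $z\in A^c$, it is the identity \eqref{eq:key}.

\begin{lemma}\label{lem:hess}
Fix $t\in M$ and $z\in U$. Given $x(t)=z$, the covector $df(t)$ is standard
Gaussian and independent of $\nabla^2f(t)$, and
\begin{equation}\label{eq:hess}
p(z)\,\E\big[e^{\nabla^2f}\;\big|\;x(t)=z\big]=e^{-R}\,q_z(g).
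\end{equation}
Moreover, $p(z)\,\E[\,\|e^{\nabla^2f}\|\mid x(t)=z]\le Ce^{-|z|}\det(I+H(z))$,
with $C$ independent of $t$ and $z$.
\end{lemma}

\begin{proof}
Differentiating $\E x_k^2=1/\lambda_k$ gives $\E[x_k\,dx_k]=0$ and
$\E[x_k\nabla^2x_k]=-g$. Put $W_k=\nabla^2x_k+\lambda_kx_kg$. By these identities
and \eqref{eq:gauss}, the centered Gaussian variables $x_k$, $dx_k$, $W_k$
$(1\le k\le K)$ at $t$ are uncorrelated, hence independent, and
\[
\E W_k^2=-2R-2\lambda_kg^2+\lambda_kg^2=-2R-\lambda_kg^2 .
\]
Since $H\nu=0$ at $z$, we can complete $\nu$ to an orthonormal basis
$\nu,v_1,\dots,v_{K-1}$ of $\R^K$ with $Hv_i=\kappa_iv_i$. Put
$\theta_i=\langle v_i,dx\rangle$. Given $x(t)=z$, the chain rule reads
\begin{equation}\label{eq:chain}
df=\langle\nu,dx\rangle,\qquad
\nabla^2f=-\langle Dz,\nu\rangle\,g+\sum_k\nu_kW_k+\sum_i\kappa_i\,\theta_i\otimes\theta_i .
\end{equation}
The $dx_k$ are independent standard Gaussian covectors. By rotation invariance,
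so are $df,\theta_1,\dots,\theta_{K-1}$. This proves the first claim. It also
shows that the summands of $\nabla^2f$ are independent, so we may average their
exponentials separately.

A centered Gaussian bilinear form $W$ satisfies $\E e^W=e^{\E W^2/2}$. To see
this, write $W=\sum_l\zeta_lB_l$ with fixed forms $B_l$ and independent standard
normal $\zeta_l$, and use $\E e^{\zeta_lB_l}=e^{B_l^2/2}$. As $|\nu|=1$, we get
\[
\E\,e^{\sum_k\nu_kW_k}=e^{-R-\langle D\nu,\nu\rangle g^2/2}.
\]
Next, $(\theta_i\otimes\theta_i)^2=0$ because $\theta_i\wedge\theta_i=0$.
Therefore
\[
e^{\kappa_i\theta_i\otimes\theta_i}=1+\kappa_i\,\theta_i\otimes\theta_i,
\qquad \E\,e^{\kappa_i\theta_i\otimes\theta_i}=1+\kappa_ig .
\]
Multiplying the factors gives
\[
\E\big[e^{\nabla^2f}\;\big|\;x(t)=z\big]
=e^{-R}\,e^{-\langle Dz,\nu\rangle g-\langle D\nu,\nu\rangle g^2/2}\prod_i(1+\kappa_ig),
\]
which is \eqref{eq:hess} by \eqref{eq:q}. The same factorization gives
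\[
\|e^{\nabla^2f}\|\le C\Big(1+|z|+\sum_k\|W_k\|\Big)^n\prod_i\big(1+\kappa_i|\theta_i|^2\big).
\]
The moments of $W_k$ are bounded on the compact manifold $M$, and the last claim
follows.
\end{proof}

The field $f$ is not Gaussian, but its critical points are the zeros of a
Gaussian field with $K$ more parameters. This is all that is needed to count them.

\begin{lemma}\label{lem:count}
Let $\Sigma$ be the interior or the boundary of $M$, let $m=\dim\Sigma$, and let
$\mathcal C$ be the set of critical points of $f|_\Sigma$ in $x^{-1}U$. Almost
surely all of them are nondegenerate. If $\phi\ge0$ is a Borel function of $t$
and of $(x,dx,\nabla^2x)(t)$, then
\[
\E\sum_{t\in\mathcal C}\phi=(2\pi)^{-m/2}\int_\Sigma\int_U
\E\big[\phi\,|\det\nabla^2(f|_\Sigma)|\;\big|\;x(t)=z,\ d(f|_\Sigma)(t)=0\big]\,p(z)\,dz\,dt .
\]
\end{lemma}

\begin{proof}
It suffices to work in a chart of $\Sigma$ with an orthonormal frame
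$E_1,\dots,E_m$. For $z\in U$ set
\[
G(z,t)=\big(z-x(t),\ \langle\nu(z),E_1x(t)\rangle,\dots,\langle\nu(z),E_mx(t)\rangle\big)\in\R^{K+m}.
\]
This is a $C^1$ Gaussian field whose zeros are the pairs $(x(t),t)$ with
$t\in\mathcal C$. Its last $m$ coordinates are standard Gaussian and independent
of $x(t)$, so its density at $0$ is $(2\pi)^{-m/2}p(z)$. Let
$J=(E_1x,\dots,E_mx)$ and $B_{ij}=\langle\nu,E_jE_ix\rangle$. At a zero, the
Jacobian of $G$ in the chosen frame is
\[
\det\begin{pmatrix}I&-J\\ J^TH&B\end{pmatrix}
=\det(B+J^THJ)=\det(E_jE_if)=\det\nabla^2(f|_\Sigma).
\]
Now apply \eqref{eq:kr} with $Y=(x,dx,\nabla^2x)$.
\end{proof}

\begin{thm}\label{thm:ec}
The variable $\chi\{f\le0\}$ is integrable, and
\[
\chi(M)-\E\,\chi\{f\le0\}=\sum_{j=0}^n(2\pi)^{-j/2}\cL_j(M)\,Q^{(j)}(0).
\]
\end{thm}

\begin{proof}
\emph{Closed $M$.} The set $\partial A$ is Lebesgue null. So
Lemma~\ref{lem:count} with $\phi=\one_{\{x\in\partial A\}}$ shows that a.s.\ no
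critical point has $f=0$, and \eqref{eq:morse} applies. Take
$\phi=\one_{\{x\notin A\}}\sgn\det\nabla^2f$. By Lemma~\ref{lem:hess} the
conditioning on $df=0$ may be dropped. By the bound in that lemma and
\eqref{eq:int}, the integrals converge absolutely. Using \eqref{eq:det},
\eqref{eq:hess} and Lemma~\ref{lem:tube}, we find that the first sum in
\eqref{eq:morse} has mean
\begin{align*}
(2\pi)^{-n/2}\int_M\int_{A^c}\E\big[\det\nabla^2f\;\big|\;x(t)=z\big]\,p(z)\,dz\,dt
&=(2\pi)^{-n/2}\int_M\int_{A^c}\big[e^{-R}q_z(g)\big]_M\,dz\,dt\\
&=(2\pi)^{-n/2}\int_M\big[e^{-R}Q(g)\big]_M .
\end{align*}
This is \eqref{eq:lkc} with $h=Q$.

\medskip\noindent
\emph{The boundary term.} If $\partial M\ne\emptyset$, the interior is treated as
above. Let $t\in\partial M$, and condition on $x(t)=z$ and
$d(f|_{\partial M})(t)=0$. By Lemma~\ref{lem:hess}, $\xi=Nf(t)$ is then standard
normal and independent of $\nabla^2f$, and the law of $\nabla^2f$ is still its
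law given $x(t)=z$. Lemma~\ref{lem:count} with $\Sigma=\partial M$ shows that
a.s.\ no point of $\mathcal C$ has $f=0$ or $Nf=0$, so \eqref{eq:morse} applies.
On $T_t\partial M$ we have $\nabla^2(f|_{\partial M})=\nabla^2f+\xi S$, and hence
\[
\det\nabla^2(f|_{\partial M})=\big[e^{\nabla^2f}e^{\xi S}\big]_{\partial M}.
\]
Take $\phi=\one_{\{x\notin A,\;Nf>0\}}\sgn\det\nabla^2(f|_{\partial M})$. The
integrals converge absolutely as before. By independence and \eqref{eq:hess}, the
second sum in \eqref{eq:morse} has mean
\[
(2\pi)^{-(n-1)/2}\int_{\partial M}
\big[e^{-R}Q(g)\,\E(\one_{\{\xi>0\}}e^{\xi S})\big]_{\partial M}.
\]
This is the boundary term of \eqref{eq:lkc} with $h=Q$.
\end{proof}

\begin{remark}\label{rem:gb}
The same argument proves $\cL_0(M)=\chi(M)$. Take $K=1$, $\rho(z)=z$ and $U=\R$,
and count all the critical points of $f=x_1$. Morse's formula then gives
$\chi(M)$, while $Q(s)$ is replaced by $\int_\R p(z+s)\,dz=1$.
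\end{remark}

\section{Integral representation of EC densities}
\label{sec:dens}

The EC densities are the coefficients $(2\pi)^{-j/2}\cM_j^{\gamma,D}(\cK)$ in
\eqref{eq:gkf}. The proof above did not need a surface integral for them, but one
is convenient in examples.

\begin{corollary}\label{cor:dens}
For $j\ge1$,
$\displaystyle\cM_j^{\gamma,D}(\cK)=\int_{\partial A}q_a^{(j-1)}(0)\,\cH^{K-1}(da)$,
where $\cH^{K-1}$ is surface measure.
\end{corollary}

\begin{proof}
In the coordinates $z=a+r\nu(a)$, Lebesgue measure on $A^c$ is
$\det(I+rH(a))\,\cH^{K-1}(da)\,dr$. Hence
\[
\gamma(T^D(\cK,s))=\gamma(\cK)+\int_0^s\int_{\partial A}q_a(r)\,\cH^{K-1}(da)\,dr .
\]
Integrating $e^{-|z|}$ over $1\le r\le2$ in these coordinates shows that
$e^{-|a|}\det(I+H(a))$ is integrable on $\partial A$. So we may differentiate
under the integral sign, as in Lemma~\ref{lem:tube}.
\end{proof}

\section{An application}
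\label{sec:app}

Motivated by cosmological data, \citet{PTV} consider the field $y_1^2+y_2^2$ on
the unit sphere $S^2$. Its mean Euler characteristic has a closed form. Let
$\cK=\{|w|^2\le u\}\subset\R^2$ with $u>0$. Then $A$ is an ellipse of area
$\pi u/\sqrt{\lambda_1\lambda_2}$, and on its boundary $p$ has the constant value
$\sqrt{\lambda_1\lambda_2}\,e^{-u/2}/2\pi$. By \eqref{eq:q},
$q_a'(0)=p(a)(\kappa-\langle Da,\nu\rangle)$, where $\kappa$ is the curvature of
$\partial A$. The integral of $\kappa$ is $2\pi$. By the divergence theorem, that
of $\langle Da,\nu\rangle$ is $\lambda_1+\lambda_2$ times the area.
Corollary~\ref{cor:dens} gives
\[
\cM_2^{\gamma,D}(\cK)=e^{-u/2}\Big(\sqrt{\lambda_1\lambda_2}-\frac{\lambda_1+\lambda_2}{2}\,u\Big).
\]
Also $\cM_0^{\gamma,D}(\cK)=1-e^{-u/2}$, and the LKCs of $S^2$ are $2$, $0$ and
$4\pi$. The sets $\{|y|^2\le u\}$ and $\{|y|^2\ge u\}$ a.s.\ meet in finitely many
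disjoint circles, so their Euler characteristics add up to $2$. By
Theorem~\ref{thm:main},
\[
\E\,\chi\{t\in S^2:\ y_1^2+y_2^2\ge u\}
=e^{-u/2}\Big(2+(\lambda_1+\lambda_2)\,u-2\sqrt{\lambda_1\lambda_2}\Big).
\]
For $\lambda_1=\lambda_2$ this agrees with the $\chi^2_2$ EC densities of
\citet{Worsley94}.

\section{Discussion}

We end with two comments.
\begin{itemize}
\item The proof shows why tubes appear. The map $z\mapsto z+s\nu$ contributes a
shift of the Gaussian density and a Jacobian. In \eqref{eq:chain}, the shift comes
from the second derivatives of the field, and the Jacobian comes from its first
derivatives tangent to the level sets of $\rho$. Heterogeneity affects only the
density $p$, so it costs nothing.
\item Convexity makes $\rho$ smooth on the whole complement of $A$. The theorem
of \citet{PTV} assumes it too. For identically distributed components,
\citet{TA09} also treat nonconvex and stratified sets and all the LKCs of the
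excursion set. We do not reprove those extensions here.
\end{itemize}

\end{document}
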